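\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}

\title[Geometric generalized Wronskians. A short proof]
{Geometric generalized Wronskians. A short proof of the criterion for linear independence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Walker, found again by Etesse in a geometric setting, states that linearly independent holomorphic functions of several variables have a non-zero generalized Wronskian whose set of derivatives is closed under lowering exponents. We prove it with one application of the product rule and one triangular matrix. Etesse's description of the common zeros of geometric Vandermondes, the hardest step of his proof, is then obtained as an application.
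\end{abstract}

\maketitle

\section*{Introduction}

Holomorphic functions \(f_{0},\dotsc,f_{m}\) of one variable are linearly independent exactly when their Wronskian \(\det(f_{j}^{(k)})_{0\leq k,j\leq m}\) is a non-zero function: see B\^ocher \cite{Bocher}. In \(p\) variables, one has to choose which derivatives to take. Each set \(\U=\{\alpha_{0},\dotsc,\alpha_{m}\}\subset\N^{p}\) gives a determinant
\[
W_{\U}(f_{0},\dotsc,f_{m})
:=
\det
\begin{pmatrix}
\partial^{\alpha_{0}}f_{0} & \cdots & \partial^{\alpha_{0}}f_{m}\\
\vdots & & \vdots\\
\partial^{\alpha_{m}}f_{0} & \cdots & \partial^{\alpha_{m}}f_{m}
\end{pmatrix}.
\]
Those with \(|\alpha_{k}|\leq k\) for all \(k\) span the space of \textsl{generalized Wronskians}. They go back to Ostrowski \cite{Ostro}, and they still detect linear independence: see Roth \cite{Roth}, or the more recent proofs in \cite{BD} and \cite{BPP}.

In order to evaluate Wronskians on sections of line bundles, Etesse \cite{Etesse} singled out the \textsl{geometric} ones, which get multiplied by \(g^{m+1}\) when all the \(f_{j}\) are multiplied by a function \(g\). The basic examples come from \textsl{full} sets \(\U\), i.e.\ sets which contain every multi-index lying componentwise below one of their elements. The result we prove is Main Theorem~I of \cite{Etesse}, together with its stronger form \cite[Theorem 1.4.1]{Etesse}.

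\begin{mainthm}[\cite{Walker}, \cite{Etesse}]
For holomorphic functions \(f_{0},\dotsc,f_{m}\) on a connected open set \(\Omega\subset\C^{p}\), the following are equivalent:
\begin{enumerate}[(i)]
\item the functions \(f_{0},\dotsc,f_{m}\) are linearly independent over \(\C\);
\item \(W_{\U}(f_{0},\dotsc,f_{m})\not\equiv0\) for some full set \(\U\) with \(m+1\) elements;
\item \(W(f_{0},\dotsc,f_{m})\not\equiv0\) for some geometric generalized Wronskian \(W\).
\end{enumerate}
\end{mainthm}

For applications to hyperbolicity, foliations and value distribution, see \cite{Etesse} and \cite{Huynh}. The substance of the statement is the implication (i)\(\Rightarrow\)(ii), of which we know two earlier proofs.

Etesse first reduces to monomials, as Bostan and Dumas do in \cite{BD}, and from there to determinants of Vandermonde type. He then finds the common zeros of these determinants, by an induction on \(m+p\) and a study of the fibers of a projection between algebraic sets.

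The equivalence of (i) and (ii) had already been obtained by Walker \cite[Theorem 3.1]{Walker}, who calls full sets \textsl{Young-like}. His is the closest earlier work, and the simplest earlier proof known to us. (The authors of \cite{BPP} note that they could not reach this refinement with their own method.) We outline it from memory, in two stages, both over the field of meromorphic functions. Write \(f=(f_{0},\dotsc,f_{m})\).
\begin{enumerate}[(a)]
\item One extracts the lexicographically first basis from the vectors \(\partial^{\alpha}f\). Differentiating the relations that express the other vectors shows that its index set is full.
\item One shows that this basis has \(m+1\) elements. For this, one proves that the space orthogonal to all the \(\partial^{\alpha}f\) is stable under differentiation, and that such a space has a basis of constant vectors.
\end{enumerate}

Our proof selects no basis and produces no constant vector. To each non-zero vector of \emph{functions} \(c=(c_{0},\dotsc,c_{m})\) we attach its \textsl{order}, namely the first \(\alpha\) for which \(\sum_{j}c_{j}\partial^{\alpha}f_{j}\not\equiv0\). Everything rests on the following observation:
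\begin{center}
if \(c\) has order \(\alpha+e_{i}\), then \(\partial_{i}c\) has order \(\alpha\).
\end{center}
The \(m+1\) smallest orders therefore form a full set, and vectors having these orders put the corresponding Wronskian matrix in triangular form.

The ingredients have precedents. The lexicographic order plays the same role as in (a), or in Macaulay's theorem on standard monomials, and we end up with the same set as in (a). The product rule is used as in the first half of (b). The simplification is that, once it is applied to vectors orthogonal to only an initial segment of the \(\partial^{\alpha}f\), this one computation replaces both stages. In one variable, the kernel of the Wronskian matrix is also the starting point of Hagiwara \cite{Hagiwara}. Related ideas in geometry are recalled in Remark~\ref{rmk: meaning}.

\subsubsection*{Outline.}\mbox{}

Section~\ref{sse: gW} fixes the definitions.

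Section~\ref{sse: full} checks that full sets give geometric Wronskians, which is the implication (ii)\(\Rightarrow\)(iii).

Section~\ref{sse: proof} proves the Main Theorem. The proof of (i)\(\Rightarrow\)(ii) does not use Section~\ref{sse: full}.

Section~\ref{se: Vandermonde} deduces the results of \cite{Etesse} on geometric Vandermondes.

\begin{con}
We denote by \(R\) the ring of holomorphic functions on \(\Omega\). It is an integral domain, because \(\Omega\) is connected. For \(c,v\in R^{m+1}\), we set \(c\cdot v:=\sum_{j}c_{j}v_{j}\), and derivatives act on vectors entry by entry. We write \(e_{1},\dotsc,e_{p}\) for the unit vectors of \(\N^{p}\), and \(|\alpha|\) for the sum of the entries of \(\alpha\). The lexicographic order on \(\N^{p}\) is denoted by \(\prec\). It is a well-order, one has \(\alpha\prec\alpha+e_{i}\), and \(\beta\prec\alpha\) implies \(\beta+e_{i}\prec\alpha+e_{i}\).
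\end{con}

\section{Wronskians of full sets}

\subsection{Generalized and geometric Wronskians}
\label{sse: gW}
The definitions are those of \cite{Etesse}, with multi-indices in place of words. We count the index \(0\) as an element of \(\U\), so that a set of size \(m\) in \cite{Etesse} has \(m+1\) elements here. The listing of \(\U\) only affects the sign of \(W_{\U}\).

\begin{definition}[Geometric generalized Wronskians]
A set \(\U\subset\N^{p}\) with \(m+1\) elements is \textsl{admissible} if it can be listed as \(\alpha_{0},\dotsc,\alpha_{m}\) with \(|\alpha_{k}|\leq k\) for all \(k\). A \textsl{generalized Wronskian} is a \(\C\)-linear combination \(W\) of the operators \(W_{\U}\) attached to such sets. It is \textsl{geometric} if
\[
W(gf_{0},\dotsc,gf_{m})=g^{m+1}W(f_{0},\dotsc,f_{m})
\]
for all holomorphic germs \(g,f_{0},\dotsc,f_{m}\).
\end{definition}

\begin{definition}[Full sets]
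A finite set \(\U\subset\N^{p}\) is \textsl{full} if, for all \(\alpha\in\N^{p}\) and \(1\leq i\leq p\), the condition \(\alpha+e_{i}\in\U\) implies \(\alpha\in\U\).
\end{definition}

\subsection{Full sets give geometric Wronskians}
\label{sse: full}
In \cite{Etesse}, full sets are also required to be admissible. The first assertion below shows that this is automatic. The second one is proved there, by the same use of the Leibniz formula.

\begin{proposition}
\label{prop: full}
A full set \(\U\) is admissible, and \(W_{\U}\) is geometric.
\end{proposition}

\begin{proof}
List \(\U\) as \(\alpha_{0}\prec\dotsb\prec\alpha_{m}\). Every \(\gamma\neq\alpha_{k}\) lying componentwise below \(\alpha_{k}\) is one of \(\alpha_{0},\dotsc,\alpha_{k-1}\). There are at least \(|\alpha_{k}|\) such \(\gamma\), whence \(|\alpha_{k}|\leq k\). Moreover, by the Leibniz formula, the row \(\partial^{\alpha_{k}}(gf)\) equals \(g\,\partial^{\alpha_{k}}f\) plus a combination of these rows \(\partial^{\gamma}f\). Replacing \(f\) by \(gf\) thus multiplies the Wronskian matrix by a triangular matrix with diagonal \((g,\dotsc,g)\).
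\end{proof}

\subsection{Full sets and linear independence}
\label{sse: proof}
Assume that \(f_{0},\dotsc,f_{m}\) are linearly independent over \(\C\). Let \(c\in R^{m+1}\) be non-zero, and pick \(a\in\Omega\) with \(c(a)\neq0\). The function \(\sum_{j}c_{j}(a)f_{j}\) is not zero, so its Taylor series at \(a\) is not zero. In other words, \((c\cdot\partial^{\alpha}f)(a)\neq0\) for some \(\alpha\). This justifies the next definition.

\begin{definition}[Order]
The \textsl{order} of a non-zero vector \(c\in R^{m+1}\) is
\[
\nu(c):=\min\nolimits_{\prec}\{\alpha\in\N^{p}\mid c\cdot\partial^{\alpha}f\not\equiv0\}.
\]
\end{definition}

\begin{lemma}
\label{lemma: key}
If \(\nu(c)=\alpha+e_{i}\) with \(\alpha\in\N^{p}\), then \(\partial_{i}c\neq0\) and \(\nu(\partial_{i}c)=\alpha\).
\end{lemma}

\begin{proof}
For \(\beta\preceq\alpha\) we have \(c\cdot\partial^{\beta}f\equiv0\), and applying \(\partial_{i}\) gives
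\[
(\partial_{i}c)\cdot\partial^{\beta}f=-\,c\cdot\partial^{\beta+e_{i}}f.
\]
The right-hand side is zero for \(\beta\prec\alpha\), and non-zero for \(\beta=\alpha\).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i)\(\Rightarrow\)(ii). Let \(S\) be the set of values of \(\nu\). By definition of \(\nu\), the linear system
\[
c\cdot\partial^{\alpha}f=0\qquad(\alpha\in S)
\]
has no non-zero solution \(c\in R^{m+1}\). Over an integral domain, a homogeneous system with fewer equations than unknowns has a non-zero solution. Hence \(S\) has at least \(m+1\) elements.

Let \(\U\) consist of the \(m+1\) smallest ones, \(\alpha_{0}\prec\dotsb\prec\alpha_{m}\). If \(\alpha+e_{i}\in\U\), then \(\alpha\) is a smaller element of \(S\) by Lemma~\ref{lemma: key}, so \(\alpha\in\U\). Thus \(\U\) is full.

Choose \(c^{(0)},\dotsc,c^{(m)}\) with \(\nu(c^{(\ell)})=\alpha_{\ell}\), and let \(C\) be the matrix having these vectors as columns. The product of \((\partial^{\alpha_{k}}f_{j})_{k,j}\) with \(C\) has entries \(c^{(\ell)}\cdot\partial^{\alpha_{k}}f\), which are zero for \(k<\ell\) and non-zero for \(k=\ell\). Therefore
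\[
W_{\U}(f_{0},\dotsc,f_{m})\,\det C
=
\prod_{k=0}^{m}\big(c^{(k)}\cdot\partial^{\alpha_{k}}f\big)
\not\equiv0.
\]

(ii)\(\Rightarrow\)(iii). This is Proposition~\ref{prop: full}.

(iii)\(\Rightarrow\)(i). A relation with constant coefficients between the \(f_{j}\) is also a relation between the columns of each matrix \((\partial^{\alpha_{k}}f_{j})_{k,j}\). It forces every generalized Wronskian of the \(f_{j}\) to vanish.
\end{proof}

\begin{remark}
Walker's statement allows meromorphic functions. This case follows by restricting to a ball on which all the \(f_{j}\) are holomorphic.
\end{remark}

\begin{remark}
\label{rmk: meaning}
A vector \(c\) describes a family of functions \(w\mapsto c(z)\cdot f(w)\) in the span of the \(f_{j}\), with parameter \(z\). The order \(\nu(c)\) is the lexicographic vanishing order of this family along \(w=z\). Lemma~\ref{lemma: key} is thus an instance of a familiar principle: differentiating with respect to the parameter lowers the vanishing order at a moving point. This principle was used by Ein, K\"uchle and Lazarsfeld \cite{EKL} for Seshadri constants, and by Fulger and Lozovanu \cite{FL} for Newton--Okounkov bodies. See also Izumi's theorem \cite{Izumi} that, at a general point, the lowest-degree forms of a finite-dimensional space of functions span a space stable under differentiation.
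\end{remark}

\section{Application to geometric Vandermondes}
\label{se: Vandermonde}
For a full set \(\U=\{\alpha_{0},\dotsc,\alpha_{m}\}\), with \(\alpha_{0}=0\), and points \(x_{0},\dotsc,x_{m}\in\C^{p}\), Etesse's \textsl{geometric Vandermonde} is
\[
V_{\U}(x_{0},\dotsc,x_{m}):=\det\big(x_{j}^{\alpha_{k}}\big)_{0\leq k,j\leq m}.
\]
In \cite{Etesse}, the Main Theorem is derived from the next statement. We can now go in the other direction.

\begin{corollary*}[\cite{Etesse}]
The common zeros of the polynomials \(V_{\U}\), for \(\U\) full with \(m+1\) elements, are the tuples \((x_{0},\dotsc,x_{m})\) in which two points coincide.
\end{corollary*}

\begin{proof}
Two equal points give two equal columns. If the points are distinct, the functions \(f_{j}(z)=\exp(x_{j}\cdot z)\) are distinct characters of the group \(\C^{p}\), hence linearly independent. Since \(\partial^{\alpha}f_{j}=x_{j}^{\alpha}f_{j}\), we have
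\[
W_{\U}(f_{0},\dotsc,f_{m})=V_{\U}(x_{0},\dotsc,x_{m})\,f_{0}\dotsb f_{m},
\]
and by the Main Theorem this is non-zero for some full set \(\U\).
\end{proof}

The homogeneous version in \cite{Etesse} is the case \(x_{m}=0\). Expanding along the last column, one finds that the determinants \(\det(x_{j}^{\alpha_{k}})_{1\leq k\leq m,\,0\leq j\leq m-1}\) all vanish exactly when one of \(x_{0},\dotsc,x_{m-1}\) is zero or two of them are equal.

\end{document}
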